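\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{mainthm}{Main theorem}[section]
\newtheorem{mainprop}[mainthm]{Main proposition}
\newtheorem{claim}[mainthm]{Claim}
\newtheorem{keylemma}[mainthm]{Key lemma}
\newtheorem{observation}[mainthm]{Observation}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Counting geodesics on convex boundaries\\ in generic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Lytchak and Petrunin:
in a generic Riemannian manifold, the non-extreme boundary points of any convex set form at most countably many geodesics.
If such geodesics accumulate, then a Jacobi field stays orthogonal to a parallel field;
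this coincidence is destroyed by an explicit conformal perturbation.
\end{abstract}

\section{Introduction}

The boundary of a solid cylinder in Euclidean space is ruled by uncountably many lines.
Alexander Lytchak and Anton Petrunin \cite{LP} discovered that nothing of this kind survives in a generic Riemannian manifold.
In this note we prove their theorem using calculus, textbook Riemannian geometry, and the Baire category theorem.

Let $M$ be a connected smooth manifold of dimension $m\ge 1$.
Metrics on $M$ are $\mathcal C^\infty$-smooth, but they need not be complete.
A property is \emph{$\mathcal C^k$-generic} if it is shared by all metrics in some dense G-delta set of the $\mathcal C^k$-topology.
For noncompact $M$, one may use either the weak or the strong topology.

A set $\fC\subset (M,g)$ is \emph{convex} if it contains all minimizing geodesics with ends in $\fC$;
it need not be closed or connected.
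The inner points of nonconstant geodesics that run in $\fC$ are called \emph{non-extreme}.
The remaining points of the closure of $\fC$ are called \emph{extreme}.%
\footnote{Passing to the closure matters only in the second part of the theorem, and only for nonclosed sets.
There it cannot be avoided: an open ball contains none of its boundary points.}

\begin{mainthm}[\cite{LP}]\label{thm:main}
For a $\mathcal C^2$-generic metric $g$ on $M$, every convex set $\fC\subset(M,g)$ has the following properties.
\begin{itemize}
\item[(a)] Its non-extreme points form the union of an open set and at most countably many geodesics.
\item[(b)] If $m\ge3$ and none of its connected components is a geodesic, then its extreme points are dense in $\partial\fC$.
\end{itemize}
\end{mainthm}

The original proof first shows that the tangent cone at a non-extreme boundary point contains only one line.
This step uses a formula of Old\v{r}ich Kowalski and Martin Belger \cite{KB} for jets of metrics in normal coordinates, semialgebraic stratification, and Thom transversality.
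The theorem is then deduced with the help of the structure theorem of Jeff Cheeger and Detlef Gromoll \cite{CG} and a rectifiability theorem of Nan Li and Aaron Naber \cite{LN}.

We use none of these tools; instead we pass directly from uncountability to a single equation along a geodesic.
Let us call a unit-speed geodesic $\gamma$ \emph{special} if it carries a Jacobi field $J\not\equiv0$ and a unit parallel field $N$ such that
\[\gamma'(t),\ J(t),\ N(t)\quad\text{are pairwise orthogonal for all }t.\]
The proof splits into two independent statements.

\begin{mainprop}\label{prop:main}
Suppose that $(M,g)$ has no special geodesics, and let $\fC\subset M$ be convex.
Then the set $S$ of non-extreme points in $\partial\fC$ is a union of at most countably many geodesics.
\end{mainprop}

\begin{claim}\label{clm:generic}
A $\mathcal C^2$-generic metric has no special geodesics.
\end{claim}

In the proposition, $N$ will be an outer normal of $\fC$, and $J$ will be the limit of rescaled differences between boundary geodesics.
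For the claim, we multiply the metric by $e^{2f}$, where $f$ is one small and rapidly oscillating sine wave; see Appendix~\ref{app:corrugation}.

Several ideas are borrowed.
The plan of finding a nongeneric condition along a boundary geodesic comes from \cite{LP};
the exceptional geodesics of that paper are examples of our special ones.
Part (a) of our key lemma is classical, compare \cite{CG}; we prove it by a trick familiar from control theory.
Part (b) is dual to the parallelism of tangent cones in \cite[2.1]{LP}, which goes back to \cite{P}; we give a direct proof.
Comparing nearby points with nearby normals is a standard device in the study of convex singularities; compare the work of Lud\v{e}k Zaj\'{\i}\v{c}ek \cite{Z}.
Sine waves, placed in off-diagonal entries of the metric, were used to remove totally geodesic submanifolds by Thomas Murphy and Frederick Wilhelm \cite{MW}, and by Hasan El-Hasan and Frederick Wilhelm \cite{EW}.

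\section{Key lemma}\label{sec:key}

Every point of $(M,g)$ is the center of an open ball $U$ with the following properties:
any $p,q\in U$ are joined by exactly one geodesic in $U$, this geodesic is minimizing in $M$, and it depends smoothly on $p$ and $q$.
Such balls will be called \emph{small}.
We write this geodesic as $t\mapsto\exp_p(t\log_pq)$, $0\le t\le1$;
so $\log_p\colon U\to\TT_p$ gives normal coordinates at~$p$.

Let $p$ be a point of a convex set $\fC$.
A vector $\nu\in\TT_p$ is a \emph{normal} at $p$ if $\langle\nu,v\rangle\le0$ for the initial velocity $v$ of every geodesic that starts at $p$ and runs in~$\fC$.
If $U\ni p$ is a small ball, then by convexity this is equivalent to
\begin{equation}\label{eq:normal}
\langle\nu,\log_pq\rangle\le0\quad\text{for all}\quad q\in\fC\cap U.
\end{equation}
The normals at $p$ form a closed cone that contains $0$.
They are orthogonal to any geodesic in $\fC$ that has $p$ as an inner point.

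\begin{keylemma}\label{lem:key}
Let $\fC$ be a convex set in any Riemannian manifold.
\begin{itemize}
\item[(a)] A point $p\in\fC$ lies in $\partial\fC$ if and only if there is a nonzero normal at $p$.
\item[(b)] Let $N$ be a parallel field along a geodesic $\gamma\colon(a,b)\to\fC$.
If $N(t)$ is a normal for one value of $t$, then it is a normal for all $t$.
\end{itemize}
\end{keylemma}

\begin{proof}
(a) Clearly, an interior point has no nonzero normals.
Conversely, suppose that $p$ has none, and choose a small ball $U\ni p$.
The convex cone generated by the vectors $\log_pq$ for $q\in\fC\cap U$ lies in no half-space, so it is the whole $\TT_p$.
Write the vectors of a basis and their opposites as positive combinations of these generators, and add the results.
We get points $q_1,\dots,q_r\in\fC\cap U$ and numbers $a_1,\dots,a_r>0$ such that the vectors $v_i=\log_pq_i$ span $\TT_p$ and $\sum a_iv_i=0$.

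For $(t_1,\dots,t_r)$ near $0\in\RR^r$, set $\Phi(t_1,\dots,t_r)=z_r$, where
\[z_0=p,\qquad z_i=\exp_{z_{i-1}}(t_i\log_{z_{i-1}}q_i).\]
The map $\Phi$ is smooth, and it sends points with positive coordinates to $\fC$.
Its partial derivatives at $0$ are $v_1,\dots,v_r$.
Hence, near $0$, it is a submersion, and the fiber $\Phi^{-1}(p)$ is a submanifold tangent to $(a_1,\dots,a_r)$ at $0$.
So the fiber contains points with positive coordinates arbitrarily close to $0$.
Since submersions are open maps, $p$ is an interior point of $\fC$.

(b) We may assume that $\gamma$ has unit speed and $|N|=1$.
Denote by $d(t)$ the distance from $N(t)$ to the cone of normals at $\gamma(t)$.
It suffices to show that $d$ is constant on every compact interval $I$ such that $\gamma(I)$ lies in a small ball $U$.

Choose $s,t\in I$.
Let $\nu$ be a normal at $\gamma(s)$ nearest to $N(s)$; note that $|\nu|\le2$.
Consider the function
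\[\varphi_\nu(q)=\langle\nu,\log_{\gamma(s)}q\rangle.\]
By \eqref{eq:normal}, we have $\varphi_\nu\le0$ on $\fC\cap U$, and $\varphi_\nu(\gamma(t))=0$ since $\nu\perp\gamma'(s)$.
Thus $\gamma(t)$ is a maximum point of $\varphi_\nu$ on $\fC\cap U$, and therefore $\nabla\varphi_\nu(\gamma(t))$ is a normal at $\gamma(t)$.

The function $\varphi_\nu$ is linear in the normal coordinates at $\gamma(s)$.
So at this point its gradient is $\nu$ and its Hessian vanishes.
By Taylor's formula, $\nabla\varphi_\nu(\gamma(t))$ differs from the parallel translate of $\nu$ by at most $c(t-s)^2$;
by compactness, $c$ can be chosen independently of $s$, $t$, and $\nu$.
It follows that
\[d(t)\le d(s)+c(t-s)^2.\]
The same holds with $s$ and $t$ exchanged; hence $d'\equiv0$.
\end{proof}

\section{Main proposition}

\begin{proof}[Proof of \ref{prop:main}]
Given $\eps>0$, consider the set $B_\eps$ of all pairs $(\gamma,N)$, where $\gamma\colon(-\eps,\eps)\to\fC$ is a unit-speed geodesic and $N$ is a parallel field of unit normals along $\gamma$.
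By the key lemma, all these geodesics lie in $S$, and each point of $S$ is the midpoint of one of them for some $\eps\in\{1,\frac12,\frac13,\dots\}$.
The initial data $(\gamma'(0),N(0))$ identify $B_\eps$ with a subspace of $\TT M\times\TT M$;
in particular, any open cover of $B_\eps$ has a countable subcover.
Therefore, it is enough to prove the following.
\begin{quote}\itshape
Each $(\gamma,N)\in B_\eps$ has a neighborhood in $B_\eps$ such that the midpoints of all its geodesics lie on $\gamma$.
\end{quote}

Assume the contrary: $(\gamma_i,N_i)\to(\gamma,N)$ in $B_\eps$, and none of the points $\gamma_i(0)$ lies on $\gamma$.
Choose a smooth hypersurface $H$ that meets $\gamma$ orthogonally at $\gamma(0)$.
For large $i$, the geodesic $\gamma_i$ crosses $H$ at a time $\tau_i\to0$.
Note that $\gamma_i'(\tau_i)\ne\gamma'(0)$, since otherwise $\gamma_i(0)=\gamma(-\tau_i)$.
Let us shift the parameter of $\gamma_i$ and $N_i$ by $\tau_i$.
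Now the vectors $\gamma_i'(0)$ belong to the manifold $\Sigma$ of unit vectors with foot points in $H$;
they converge to $\gamma'(0)$ and differ from it.

In a chart of $\Sigma$, set $\delta_i=|\gamma_i'(0)-\gamma'(0)|$.
After passing to a subsequence, $(\gamma_i'(0)-\gamma'(0))/\delta_i$ converges to a nonzero tangent vector of $\Sigma$.
This vector gives the initial data for a Jacobi field $J\not\equiv0$ along $\gamma$.
We have $J(0)\perp\gamma'(0)$ by the choice of $H$, and $J'(0)\perp\gamma'(0)$ since $\Sigma$ consists of unit vectors.
Hence $J\perp\gamma'$ everywhere.

Fix $t\in(-\eps,\eps)$.
The geodesic flow is smooth, and $\log_pq=q-p+O(|q-p|^2)$ in a chart of $M$.
Therefore,
\[\tfrac1{\delta_i}\log_{\gamma(t)}\gamma_i(t)\to J(t),\qquad
\tfrac1{\delta_i}\log_{\gamma_i(t)}\gamma(t)\to-J(t),\qquad
N_i(t)\to N(t).\]
On the other hand, for large $i$, inequality \eqref{eq:normal} gives
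\[\langle N(t),\log_{\gamma(t)}\gamma_i(t)\rangle\le0
\quad\text{and}\quad
\langle N_i(t),\log_{\gamma_i(t)}\gamma(t)\rangle\le0.\]
Dividing by $\delta_i$ and passing to the limit, we get $\pm\langle N(t),J(t)\rangle\le0$;
that is, $N\perp J$.
Since also $N\perp\gamma'$, the geodesic $\gamma$ is special, a contradiction.
\end{proof}

\section{Main theorem}

\begin{proof}[Proof of \ref{thm:main} modulo \ref{clm:generic}]
By the claim, we may assume that $(M,g)$ has no special geodesics.
The set of non-extreme points is the union of $S$ and the interior of $\fC$.
So (a) follows from the main proposition.

For (b) we need the following statement; compare \cite[1.4]{LP}.

\begin{observation}
If $m\ge 3$, then each connected component of $\fC$ is a point, or a geodesic, or lies in the closure of the interior of $\fC$.
\end{observation}

Indeed, let $U$ be a small ball that meets $\fC$.
Suppose first that $\fC\cap U$ contains a nonempty open set $W$.
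For $z\in\fC\cap U$ and $0<t\le1$, the sets $\exp_z(t\log_zW)$ are open, lie in $\fC$, and shrink to $z$ as $t\to0$.
So interior points are dense in $\fC\cap U$.

Otherwise, all non-extreme points in $U$ belong to $S$.
Suppose that $x,y,z\in\fC\cap U$ do not lie on one geodesic in $U$.
Then the geodesics from $z$ to the points of $[x,y]$ are not tangent to $[x,y]$, so their inner points sweep out an immersed surface in $S$.
But by the main proposition, $S$ has zero two-dimensional Hausdorff measure.
Hence $\fC\cap U$ is a point or a geodesic arc.

Two small balls that share a point of $\fC$ must fall into the same case.
So only one case occurs along each component, and the observation follows.

\medskip

Now assume that (b) fails.
Then some $p\in\partial\fC$ has a neighborhood $V$ such that $V\cap\partial\fC\subset S$;
in particular, $p\in S$, and $\fC\cap V$ is closed in $V$.
We may identify $V$ with $\RR^m$ by a chart.
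The component of $p$ is neither a point nor a geodesic, so $V$ contains an interior point $x$ of $\fC$.
Since $p\in\partial\fC$, the open set $V\setminus\fC$ contains a point $y$.

Every small translate of the straight segment from $x$ to $y$ meets $\partial\fC$, and hence $S$.
Thus the projection of $S\cap V$ to $\RR^{m-1}$ along this segment has nonempty interior.
But this projection is a countable union of smooth curves, and so it has measure zero for $m\ge3$, a contradiction.
\end{proof}

\appendix

\section{Corrugation of metrics}\label{app:corrugation}

We start with the equation that has to be violated.
Let $\tilde g=e^{2f}g$; denote by $R$ and $\tilde R$ the curvature tensors of $g$ and $\tilde g$.
The two metrics have the same notion of orthogonality.
For pairwise orthogonal vectors $X$, $J$, $N$, the standard formula for a conformal change \cite[1.159]{B} reads
\[e^{-2f}\tilde g(\tilde R(J,X)X,N)=g(R(J,X)X,N)-g(X,X)\bigl[\Hess_gf(J,N)-df(J)\,df(N)\bigr].\]

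Suppose that $\gamma$ is special for $\tilde g$, with fields $J$ and $N$, and set $X=\gamma'$.
Differentiating $\tilde g(J,N)=0$ twice and applying the Jacobi equation, we see that the left-hand side vanishes.
So, in any chart, the following identity holds along $\gamma$:
\begin{equation}\label{eq:conformal}
D^2f(J,N)=Df(\Gamma(J,N))+Df(J)\,Df(N)+\frac{g(R(J,X)X,N)}{g(X,X)}.
\end{equation}
Here $D$ is the coordinate derivative, and $\Gamma$ stands for the Christoffel symbols of~$g$.

\begin{proof}[Proof of \ref{clm:generic}]
Cover $M$ by countably many charts, each with image $\RR^m$.
In a chart, a geodesic $\gamma$ with a Jacobi field $J$ and a parallel field $N$ is described by the curve
\[Y=(\gamma,X,J,\dot J,N)\quad\text{in}\quad\RR^{5m},\]
where $X=\dot\gamma$ and the dot denotes the ordinary derivative.
The geodesic, Jacobi, and parallel transport equations form a system
\begin{equation}\label{eq:ode}
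\dot Y=F_g(Y),
\end{equation}
where $F_g(Y)$ is a smooth expression in $Y$ and the derivatives of $g$ of order at most $2$ at the point $\gamma$.

Choose one of the charts, a linear function $h\colon\RR^m\to\RR$ with rational coefficients, and a positive integer $n$.
Denote by $Z$ the set of metrics that have a special geodesic $\gamma\colon[0,\frac1n]\to\RR^m$ in this chart, with fields $J$ and $N$ such that
\begin{equation}\label{eq:bounds}
|Y|\le n\qquad\text{and}\qquad|h(X)|,\ |h(J)|,\ |h(N)|\ge\tfrac1n
\end{equation}
at all times.
There are countably many such sets $Z$.
Every metric with a special geodesic belongs to one of them:
start the geodesic at a point where $J\ne0$, choose $h$ that vanishes on none of the vectors $X$, $J$, $N$ at this point, and take $n$ large.

The metrics on $M$ with the $\mathcal C^\infty$-topology form a Baire space \cite[Section~2.4]{H}.
So it suffices to show that each $Z$ is $\mathcal C^2$-closed and has $\mathcal C^\infty$-dense complement.
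Indeed, the intersection of the complements is then a G-delta set in the $\mathcal C^2$-topology, and it is dense even in the $\mathcal C^\infty$-topology.

\medskip\noindent\textit{Closedness.}
Suppose that $g_i\in Z$ converge to a metric $g$ in the $\mathcal C^2$-norm on the ball $K=\{|x|\le n\}\subset\RR^m$.
Then $F_{g_i}\to F_g$ uniformly on $\{|Y|\le n\}$.
By the Arzel\`a--Ascoli theorem, the corresponding curves $Y_i$ subconverge to a solution of \eqref{eq:ode}.
The unit lengths, the orthogonality, and \eqref{eq:bounds} pass to the limit; so $g\in Z$.

\medskip\noindent\textit{Density.}
Fix a metric $g$, an integer $k\ge1$, and a smooth function $\chi$ with compact support in the chart that equals $1$ near $K$.
Set
\[f=\lambda^{-k-\frac32}\,\chi\,\sin(\lambda h)\qquad\text{and}\qquad\tilde g=e^{2f}g.\]
As $\lambda\to\infty$, all derivatives of $f$ of order at most $k+1$ converge uniformly to zero;
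so $\tilde g\to g$ in the $\mathcal C^{k+1}$-topology.
Since $k$ is arbitrary, it remains to show that $\tilde g\notin Z$ for large $\lambda$.

Assume that $\tilde g\in Z$ for arbitrarily large $\lambda$, and let $Y$ be the corresponding curve.
Below, all bounds are uniform in $\lambda$ and $t$.
The maps $F_{\tilde g}$ are $\mathcal C^{k-1}$-bounded on $\{|Y|\le n\}$.
Hence the equation $\dot Y=F_{\tilde g}(Y)$ implies that $Y$ is $\mathcal C^k$-bounded.

Let us differentiate \eqref{eq:conformal} $k$ times with respect to $t$.
The right-hand side is a fixed smooth function of $Y$ and $Df|_\gamma$, defined for $X\ne0$.
Both arguments are $\mathcal C^k$-bounded, and $X$ stays away from zero by \eqref{eq:bounds};
so the $k$-th derivative of this side is bounded.
On the left-hand side, all terms but one contain only derivatives of $f$ of order at most $k+1$, so they are bounded as well.
Therefore, the remaining term
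\[D^{k+2}f(X,\dots,X,J,N)=\sqrt\lambda\cdot\sin^{(k+2)}\bigl(\lambda h(\gamma)\bigr)\cdot h(X)^k\cdot h(J)\cdot h(N)\]
must be bounded.

By \eqref{eq:bounds}, the values of $h\circ\gamma$ fill an interval of length at least $1/n^2$.
So, if $\lambda\ge2\pi n^2$, then $\sin^{(k+2)}(\lambda h(\gamma(t)))=1$ for some $t$.
At this moment, the absolute value of the term above is at least $\sqrt\lambda/n^{k+2}$, a contradiction.
\end{proof}

\section{Final remarks}

Our perturbations are conformal.
Applying the Baire theorem to the space of conformal factors, we see that the main theorem holds for a $\mathcal C^k$-generic metric in any given conformal class, for each $k$ with $2\le k\le\infty$.

The statement that the tangent cone at a non-extreme boundary point contains only one line \cite[1.5]{LP} was not needed, but it can be recovered in a few lines.
Let $\gamma$ be a short unit-speed geodesic in $\fC$ with an inner point $p=\gamma(0)\in\partial\fC$.
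By the key lemma, the spans $W_t$ of the normals at $\gamma(t)$ are nonzero and parallel.
A second line in the tangent cone would give a vector $v\ne0$ orthogonal to $\gamma'(0)$ and $W_0$.
Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=v$.
The map $\nu\mapsto\nabla\varphi_\nu(\gamma(t))$ from Section~\ref{sec:key}, with $s=0$, is linear and injective, and it sends $W_0$ into $W_t$, hence onto $W_t$.
Since $\langle\nabla\varphi_\nu,J(t)\rangle=t\langle\nu,v\rangle=0$ for $\nu\in W_0$, we get $J(t)\perp W_t$.
So $\gamma$ would be special.

Finally, the geodesics cannot be dropped from the main theorem.
Hongda Qiu \cite{Q} has shown that every Riemannian manifold of dimension $3$ or $4$ contains a compact convex body with a geodesic segment in its boundary.

\end{document}
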